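\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\good}{\operatorname{good}}

\title{Distinguishing McDuff's II$_1$ factors by simpler sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldbring, Hart, and Towsner proposed concrete sentences of continuous logic that detect the digits of the binary sequence defining a McDuff example. We give a short, self-contained proof of their main theorem for a new family of sentences, using neither ultraproducts nor definable sets. The lower bound in the theorem becomes the absolute constant $1/2$, and digit $k$ is detected with at most $2k+4$ blocks of quantifiers. We also show that some change in the original sentences is necessary.
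\end{abstract}

\maketitle

\section{Introduction}

In \cite{MD2}, McDuff attached a separable II$_1$ factor $\m_\balpha$ to each $\balpha\in 2^\omega$ and proved that no two of these factors are isomorphic. Boutonnet, Chifan, and Ioana \cite{BCI} showed that $\balpha$ can even be recovered from any ultrapower of $\m_\balpha$, and hence from its theory. Their invariants have recently been applied to type III$_1$ factors as well \cite{Ar}.

Using \cite{BCI} and Ehrenfeucht--Fra\"iss\'e games, Goldbring and Hart \cite{GH} proved that quantifier depth $5k+3$ suffices to separate two examples whose sequences first differ at digit $k$. Goldbring, Hart, and Towsner \cite{GHT} then wrote down concrete sentences. Their argument takes the spectral gap and nonamenability estimates from \cite{BCI}, proves that relative commutants attached to ``good unitaries'' are uniformly definable, relativizes sentences to these commutants, and concludes by an induction through ultraproducts.

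Here we prove their main result \cite[Theorem 4.4]{GHT} by direct estimates in the factor itself. The point is that the quantifiers need not range over a common subalgebra, or over subalgebras at all. We carry along two penalties, one for the suprema and one for the infima, and maintain only that one of them is small on a subalgebra $N$ while the other dominates the distance to some $N\otimes Q$. Nothing has to be definable, and no pair of unitaries has to be tested for goodness. One lemma, symmetric in the two penalties, drives both halves of the base case (Section 3) and of the inductive step (Section 4). Beyond textbook material, we quote only Kesten's theorems.

Our sentences differ from those of \cite{GHT}, and they have to: as printed, those sentences fail to detect the second digit (Remark \ref{original}). Apart from this replacement, Theorem \ref{main} contains the full statement of \cite[Theorem 4.4]{GHT}. It also replaces the unspecified constants $r_n(\Gamma)$ by $1/2$, and for $k\geq1$ it lowers $5k+3$ to $2k+4$.

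Much of the strategy is inherited. The conjugation property used at level one is a form of McDuff's property V, as developed in \cite{BCI,GH,GHT}. Descending one level by relative commutants, with separate lower and upper bounds and an auxiliary tensor factor $Q$, comes from \cite{BCI}. Our quantifier pattern is that of \cite[Section 3]{BCI} and \cite[Section 4.2]{GH} with the last quantifier removed. Penalty terms are the usual means of quantifying over a definable set, as in \cite[Lemma 4.1]{GHT}. Our contribution is the use of two penalties that constrain each other.

We end with our conventions. Groups are countable, von Neumann algebras are tracial, inclusions are unital and trace preserving, and tensor products carry the product trace. We write $(M)_1$ for the operator norm unit ball of $M$, $\E_N$ for the conditional expectation onto $N\subseteq M$, and $d(x,N):=\|x-\E_N(x)\|_2$. The canonical unitaries of a group von Neumann algebra are denoted by $u_g$.

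Formulae are those of the language of tracial von Neumann algebras \cite{FHS}, and $r\dotminus s:=\max(r-s,0)$. Variables are uppercase, and \emph{all} of them, including $U$, range over the unit ball. A binary sequence is written $\balpha=(\alpha_0,\alpha_1,\ldots)$. Its first $n$ digits form $\balpha|n$, and deleting $\alpha_0$ leaves $\balpha^\#$.

\section{Preliminaries}

We begin with McDuff's groups. Given a group $\Gamma$, take copies $\Gamma_i$ of $\Gamma$ for $i\geq1$ and put $\tilde\Gamma_k:=\bigoplus_{i\geq k}\Gamma_i$. The group $S_\infty$ of finitely supported permutations of $\{1,2,\ldots\}$ acts on $\tilde\Gamma_1$ by permuting the summands. One obtains $T_0(\Gamma)$ from $\tilde\Gamma_1$, and $T_1(\Gamma)$ from $\tilde\Gamma_1\rtimes S_\infty$, by adjoining generators $\lambda_1,\lambda_2,\ldots$ subject only to the relations that $\lambda_j$ centralizes $\tilde\Gamma_j$. Killing the $\lambda_j$ shows that the group we started from embeds. Killing that group shows that the $\lambda_j$ are free.

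For $\balpha\in2^n$, put $K_\balpha(\Gamma):=T_{\alpha_0}\circ\cdots\circ T_{\alpha_{n-1}}(\Gamma)$. For $\balpha\in2^\omega$, let $K_\balpha(\Gamma)$ be the direct limit of the groups $K_{\balpha|n}(\Gamma)$ along the embeddings induced by $\Gamma=\Gamma_1\subseteq T_{\alpha_n}(\Gamma)$. In both cases $\m_\balpha(\Gamma):=L(K_\balpha(\Gamma))$, and $\m_\balpha:=\m_\balpha(\mathbb F_2)$.

Whenever $N=L(T_\alpha(\Gamma))^{\otimes t}$ with $\alpha\in\{0,1\}$ and $t\geq1$, we use the following notation for $2\leq k\leq l$:
\[
P_k:=L(\tilde\Gamma_k)^{\otimes t},\qquad
P_{k,l}:=L\Big(\bigoplus_{k\leq i<l}\Gamma_i\Big)^{\otimes t},\qquad
\vec w_k:=(u_{\lambda_1}^{\otimes t},u_{\lambda_k}^{\otimes t}).
\]
Thus $P_k=P_{k,l}\otimes P_l$ and $P_{k,l}\cong L(\Gamma)^{\otimes t(l-k)}$, and the two entries $w_{k,1},w_{k,2}$ of $\vec w_k$ commute with $P_k$.

The next lemma collects known estimates. The first two go back to \cite{MvN,DL,MD1}; see \cite[Section 2]{BCI}. The third rests on an averaging argument that \cite[Section 4.2]{GH} attributes to Popa.

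\begin{lemma}\label{basic}
Suppose that $N=L(T_\alpha(\Gamma))^{\otimes t}$, that $N\otimes Q\subseteq M$, and that $x\in M$.
\begin{enumerate}
\item $\limsup_{k\to\infty}\sup_{z\in(P_k)_1}\|[x,z]\|_2\leq 2d(x,N\otimes Q)$.
\item $d(x,P_k\otimes Q)\leq d(x,N\otimes Q)+5\max_{i=1,2}\|[x,w_{k,i}]\|_2$ for all $k\geq2$.
\item If $L(\Gamma)$ is a factor and $2\leq k<l$, then
\[d(x,P_{k,l})\leq d(x,P_k)+\sup_{z\in(P_l)_1}\|[x,z]\|_2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G:=T_\alpha(\Gamma)$, so that $N=L(G^t)$.

(1) Each generator of $G$ centralizes $\tilde\Gamma_k$ for large $k$. Hence any finite sum $y=\sum_g u_g\otimes y_g\in N\otimes Q$ commutes with $P_k$ for large $k$, and then $\|[x,z]\|_2\leq2\|x-y\|_2$ for $z\in(P_k)_1$. Such sums are $\|\cdot\|_2$-dense in $N\otimes Q$.

(2) Put $H:=\tilde\Gamma_k$. From the presentation, $G=G_1*_HG_2$, where $G_1$ is defined like $G$ but without $\lambda_k$, and $G_2=H\times\langle\lambda_k\rangle$. The elements $h_1:=\lambda_1\in G_1$ and $h_2:=\lambda_k\in G_2$ centralize $H$ and have no nonzero power in $H$. Say that $g\in G\setminus H$ has \emph{type} $i$ if its reduced words begin with a letter of $G_i\setminus H$. If $g$ has type $i$, $j\neq i$, and $e$ is a nonzero integer, then $gh_j^{-e}$ still has type $i$, so $h_j^egh_j^{-e}$ has type $j$. Partition $G^t\setminus H^t$ into $S_1$ and $S_2$ according to the type of the first coordinate outside $H$. Viewing $h_j$ diagonally in $G^t$, we get
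\begin{equation}\label{pingpong}
h_j^eS_ih_j^{-e}\subseteq S_j\qquad(j\neq i,\ e\neq0).
\end{equation}

Let $\xi:=\E_{N\otimes Q}(x)-\E_{P_k\otimes Q}(x)$, regarded as a vector in $\ell^2(S_1\sqcup S_2;L^2(Q))$. Choose $i$ such that the restriction of $\xi$ to $S_i$ has norm at least $\|\xi\|_2/\sqrt2$, and let $j\neq i$. The sets $h_jS_ih_j^{-1}$ and $h_j^{-1}S_ih_j$ are disjoint by \eqref{pingpong}, so the restriction of $\xi$ to one of them has norm at most $\|\xi\|_2/2$. Comparing $\xi$ on $S_i$ with the corresponding conjugate of $\xi$ by $w_{k,j}^{\pm1}$ gives
\[
\|[\xi,w_{k,j}]\|_2\geq\Big(\frac1{\sqrt2}-\frac12\Big)\|\xi\|_2\geq\frac15\|\xi\|_2.
\]
Since $[\xi,w_{k,j}]=\E_{N\otimes Q}([x,w_{k,j}])$ and $d(x,P_k\otimes Q)\leq d(x,N\otimes Q)+\|\xi\|_2$, the claim follows.

(3) Here $P_l$ is a factor, so $P_l'\cap P_k=P_{k,l}$. With $y:=\E_{P_k}(x)$, the element of least norm in the $\|\cdot\|_2$-closed convex hull of $\{zyz^*:z\in P_l\text{ unitary}\}$ commutes with $P_l$, and so lies in $P_{k,l}$. Thus $d(y,P_{k,l})\leq\sup_{z\in(P_l)_1}\|[y,z]\|_2$. Finally, $[y,z]=\E_{P_k}([x,z])$.
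\end{proof}

By (2), the center of $L(T_\alpha(\Gamma))$ lies in $\bigcap_kP_k=\CC$. Thus $L(T_\alpha(\Gamma))$ is a factor for every $\Gamma$.

\begin{fact}[Kesten \cite{K1,K2}]\label{kesten}
A nonamenable group has a finite symmetric subset $S$ with $\|\sum_{s\in S}u_s\|<|S|$. If $S$ consists of free generators of $\mathbb F_d$ and their inverses, this norm is $2\sqrt{2d-1}$.
\end{fact}

By expanding a large power of $\sum_{s\in S}u_s$, we find in any nonamenable group $\Gamma$ elements $g_1,\ldots,g_m$, possibly with repetitions, such that
\begin{equation}\label{half}
\Big\|\sum_{i=1}^mu_{g_i}\Big\|\leq\frac m2.
\end{equation}
Let $m(\Gamma)$ be the least $m\geq1$ for which this is possible. Since $2\sqrt{15}<8$, we have $m(\Gamma)\leq16$ when $\Gamma$ contains $\mathbb F_8$.

\section{The sentences at level one}

A \emph{penalty} is a nonnegative formula $p(X)$ with a distinguished variable $X$. It may have other free variables, which are assigned parameters when we work in an algebra $M$. We think of $p$ as charging the moves of the $\sup$ player, and of a second penalty $q$ as charging those of the $\inf$ player. Either player can require the other to commute with a chosen pair, but the requirement is discounted by the cost of that pair to the player who chose it.

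\begin{df}
For penalties $p,q$ and a pair of variables $\vec B=(B_1,B_2)$, set
\begin{align*}
p_{\vec B}(X)&:=p(X)+5\max_{i=1,2}\big(\|[X,B_i]\|_2\dotminus2q(B_i)\big),\\
q_{\vec B}(X)&:=q(X)+5\max_{i=1,2}\big(\|[X,B_i]\|_2\dotminus2p(B_i)\big).
\end{align*}
Given $N\otimes Q\subseteq M$ and $\epsilon>0$, we call the ordered pair $(p,q)$, with parameters from $M$, \emph{$\epsilon$-adapted to $(N,Q)$} if
\[
p\leq\epsilon\text{ on }(N)_1\qquad\text{and}\qquad d(\cdot,N\otimes Q)\leq q+\epsilon\text{ on }(M)_1.
\]
\end{df}

Exchanging $p$ and $q$ exchanges $p_{\vec B}$ and $q_{\vec B}$, so the following lemma can be applied to $(q,p)$ as well.

\begin{lemma}[Tail Lemma]\label{tail}
Suppose that $N=L(T_\alpha(\Gamma))^{\otimes t}$ and that $(p,q)$ is $\epsilon$-adapted to $(N,Q)$ in $M$.
\begin{enumerate}
\item For each pair $\vec b$ from $(M)_1$, we have $p_{\vec b}\leq12\epsilon$ on $(P_k)_1$ for all large $k$.
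\item For each $k\geq2$, we have $d(\cdot,P_k\otimes Q)\leq q_{\vec w_k}+12\epsilon$ on $(M)_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{basic}(1), for large $k$ and all $z\in(P_k)_1$ we have $\|[z,b_i]\|_2\leq2q(b_i)+2\epsilon+\epsilon/5$. Hence $p_{\vec b}(z)\leq\epsilon+11\epsilon$.

(2) Since $p(w_{k,i})\leq\epsilon$, Lemma \ref{basic}(2) gives
\[
d(x,P_k\otimes Q)\leq q(x)+\epsilon+5\max_{i=1,2}\|[x,w_{k,i}]\|_2\leq q_{\vec w_k}(x)+11\epsilon.\qedhere
\]
\end{proof}

\begin{df}\label{levelone}
For $m\geq1$, let $\Phi_{m,1}[p,q]$ be the formula
\begin{multline*}
\inf_{\vec B}\ \sup_{\vec C,\vec X}\ \inf_{U,\vec Y}\ \max_{1\leq i\leq m}\\
\Big(\big(1-\|U\|_2+q(U)+\|X_iU-UY_i\|_2+q_{\vec C}(Y_i)\big)\dotminus p_{\vec B}(X_i)\Big),
\end{multline*}
where $\vec B,\vec C$ are pairs and $\vec X,\vec Y$ are $m$-tuples.
\end{df}

Informally, the formula asks for a pair $\vec B$ such that every $m$-tuple commuting with $\vec B$ can be conjugated into the commutant of any given pair $\vec C$.

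\begin{prop}\label{true}
Suppose that $N=L(T_1(\Gamma))^{\otimes t}$ and that $(q,p)$ is $\epsilon$-adapted to $(N,\CC)$ in $M$. Then $\Phi_{m,1}[p,q]^M\leq26\epsilon$ for all $m\geq1$.
\end{prop}

\begin{proof}
Take $\vec b:=\vec w_2$, and let $\vec c,\vec x$ be given. The algebras $P_{2,l}$ increase to $P_2$. So by the Tail Lemma we can choose $l$ so large that $q_{\vec c}\leq12\epsilon$ on $(P_l)_1$ and the elements $x_i':=\E_{P_{2,l}}(x_i)$ satisfy
\[
\|x_i-x_i'\|_2\leq d(x_i,P_2)+\epsilon\leq p_{\vec b}(x_i)+13\epsilon.
\]
Let $\pi\in S_\infty$ exchange $j$ with $j+l$ for each $j<l$. Set $u:=u_\pi^{\otimes t}\in N$ and $y_i:=u^*x_i'u\in(P_l)_1$. Then $\|u\|_2=1$, $q(u)\leq\epsilon$, $q_{\vec c}(y_i)\leq12\epsilon$, and $\|x_iu-uy_i\|_2=\|x_i-x_i'\|_2$. Each term of the maximum is therefore at most $26\epsilon$.
\end{proof}

In $T_0(\Gamma)$, nonamenability prevents such a conjugation. The next lemma is a variant of \cite[Lemma 4.6]{BCI}. Allowing the $y_i$ to be contractions spares us from perturbing them to unitaries later.

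\begin{lemma}\label{obstruction}
Suppose that $\Gamma$ is nonamenable, $N=L(T_0(\Gamma))$, $m\geq m(\Gamma)$, and $k\geq2$. There are unitaries $x_1,\ldots,x_m\in P_k$ such that, for all $Q$, all $\xi\in N\otimes Q$, and all $y_1,\ldots,y_m\in(P_{k+1}\otimes Q)_1$,
\[
\max_{1\leq i\leq m}\|x_i\xi-\xi y_i\|_2\geq\tfrac12\|\xi\|_2.
\]
\end{lemma}

\begin{proof}
Lengthening the tuple can only increase the maximum, so assume $m=m(\Gamma)$. Take $g_1,\ldots,g_m\in\Gamma_k$ satisfying \eqref{half}, and put $x_i:=u_{g_i}$. Let $\rho:T_0(\Gamma)\to\Gamma_k$ be the retraction that kills every $\lambda_j$ and every $\Gamma_j$ with $j\neq k$. For $h\in\Gamma_k$, let $f(h)$ be the norm of the component of $\xi$ in $\mathcal H_h:=\ell^2(\rho^{-1}(h))\otimes L^2(Q)$. Then $f\in\ell^2(\Gamma_k)$ has norm $\|\xi\|_2$.

Left multiplication by $x_i$ maps $\mathcal H_h$ isometrically onto $\mathcal H_{g_ih}$. Right multiplication by $y_i$ maps $\mathcal H_h$ contractively into itself, because $\tilde\Gamma_{k+1}\subseteq\ker\rho$. Hence
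\[
\sum_i|\langle x_i\xi,\xi y_i\rangle|\leq\sum_i\sum_hf(g_i^{-1}h)f(h)=\Big\langle\sum_iu_{g_i}f,f\Big\rangle\leq\frac m2\|\xi\|_2^2.
\]
So for some $i$ we have $|\langle x_i\xi,x_i\xi-\xi y_i\rangle|\geq\frac12\|\xi\|_2^2$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{prop}\label{false}
Suppose that $\Gamma$ is nonamenable, that $N=L(T_0(\Gamma))$, and that $(p,q)$ is $\epsilon$-adapted to $(N,Q)$ in $M$. Then $\Phi_{m,1}[p,q]^M\geq\frac12-25\epsilon$ for all $m\geq m(\Gamma)$.
\end{prop}

\begin{proof}
Given $\vec b$, use the Tail Lemma to choose $k\geq2$ with $p_{\vec b}\leq12\epsilon$ on $(P_k)_1$. Take $\vec c:=\vec w_{k+1}$ and take $\vec x$ from Lemma \ref{obstruction}. Given $u,\vec y$, put $\xi:=\E_{N\otimes Q}(u)$ and $y_i':=\E_{P_{k+1}\otimes Q}(y_i)$. Adaptedness gives
\[
1-\|\xi\|_2\leq1-\|u\|_2+q(u)+\epsilon.
\]
We have $x_i\xi-\xi y_i'=\E_{N\otimes Q}(x_iu-uy_i')$, and $\|y_i-y_i'\|_2\leq q_{\vec c}(y_i)+12\epsilon$ by the Tail Lemma. So Lemma \ref{obstruction} provides an $i$ with
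\[
\tfrac12\|\xi\|_2\leq\|x_iu-uy_i'\|_2\leq\|x_iu-uy_i\|_2+q_{\vec c}(y_i)+12\epsilon.
\]
Add the two displays. The left sides sum to at least $\frac12$, and $p_{\vec b}(x_i)\leq12\epsilon$, so the $i$th term of the maximum is at least $\frac12-25\epsilon$.
\end{proof}

\section{The induction}

To descend one level, we only update the two penalties.

\begin{df}
Given penalties $p,q$ and new pairs of variables $\vec A,\vec B,\vec C$, put
\[
p^+(X):=p_{\vec B}(X)+\sup_Z\big(\|[X,Z]\|_2\dotminus2q_{\vec C}(Z)\big),\qquad q^+(X):=q_{\vec A}(X).
\]
Starting from Definition \ref{levelone}, define recursively
\[
\Phi_{m,n+1}[p,q]:=\sup_{\vec A}\ \inf_{\vec B}\ \sup_{\vec C}\ \Phi_{m,n}[p^+,q^+].
\]
Our sentences are $\sigma_{m,n}:=\Phi_{m,n}[0,0]$.
\end{df}

\begin{prop}\label{induction}
Let $n\geq1$ and $\balpha\in2^n$, and let $p,q$ be penalties with parameters from $M$.
\begin{enumerate}
\item Suppose that $\alpha_{n-1}=1$, $N=\m_\balpha(\Gamma)^{\otimes t}$, and $(q,p)$ is $\epsilon$-adapted to $(N,\CC)$. Then $\Phi_{m,n}[p,q]^M\leq36^n\epsilon$ for all $m\geq1$.
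\item Suppose that $\alpha_{n-1}=0$, $\Gamma$ is nonamenable, $N=\m_\balpha(\Gamma)$, and $(p,q)$ is $\epsilon$-adapted to $(N,Q)$. Then $\Phi_{m,n}[p,q]^M\geq\frac12-36^n\epsilon$ for all $m\geq m(\Gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on $n$, with all other data arbitrary. Propositions \ref{true} and \ref{false} cover $n=1$. Let $n\geq2$ and $K:=K_{\balpha^\#}(\Gamma)$, and recall that $L(K)$ is a factor. The notation $P_k$, $P_{k,l}$, $\vec w_k$ now refers to the group $K_\balpha(\Gamma)=T_{\alpha_0}(K)$.

(1) We apply the Tail Lemma to $(q,p)$. Given $\vec a$, choose $k\geq2$ such that $q^+=q_{\vec a}\leq12\epsilon$ on $(P_k)_1$, and take $\vec b:=\vec w_k$. Given $\vec c$, choose $l>k$ such that $q_{\vec c}\leq12\epsilon$ on $(P_l)_1$. For $x\in(M)_1$, Lemma \ref{basic}(3) gives
\begin{align*}
d(x,P_{k,l})&\leq d(x,P_k)+\sup_{z\in(P_l)_1}\|[x,z]\|_2\\
&\leq p_{\vec b}(x)+12\epsilon+\sup_{z\in(M)_1}\big(\|[x,z]\|_2\dotminus2q_{\vec c}(z)\big)+24\epsilon\\
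&=p^+(x)+36\epsilon.
\end{align*}
Thus $(q^+,p^+)$ is $36\epsilon$-adapted to $(P_{k,l},\CC)$. Since $P_{k,l}\cong\m_{\balpha^\#}(\Gamma)^{\otimes t(l-k)}$, the inductive hypothesis yields $\Phi_{m,n-1}[p^+,q^+]^M\leq36^n\epsilon$.

(2) We apply the Tail Lemma to $(p,q)$. Take $\vec a:=\vec w_2$. Given $\vec b$, choose $k\geq2$ such that $p_{\vec b}\leq12\epsilon$ on $(P_k)_1$, and take $\vec c:=\vec w_{k+1}$. Put
\[
N^+:=P_{k,k+1}\cong\m_{\balpha^\#}(\Gamma),\qquad Q^+:=P_{2,k}\otimes P_{k+1}\otimes Q.
\]
Then $N^+\otimes Q^+=P_2\otimes Q$, so $d(\cdot,N^+\otimes Q^+)\leq q^+ +12\epsilon$ on $(M)_1$. Any $x\in(N^+)_1$ commutes with $P_{k+1}\otimes Q$, so for all $z\in(M)_1$ we have
\[
\|[x,z]\|_2\leq2d(z,P_{k+1}\otimes Q)\leq2q_{\vec c}(z)+24\epsilon.
\]
Hence $p^+(x)\leq36\epsilon$. Thus $(p^+,q^+)$ is $36\epsilon$-adapted to $(N^+,Q^+)$, and the inductive hypothesis yields $\Phi_{m,n-1}[p^+,q^+]^M\geq\frac12-36^n\epsilon$.
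\end{proof}

The main theorem is the case in which both penalties vanish.

\begin{thm}\label{main}
Let $\Gamma$ be a countable group, let $n,t\geq1$, and let $\balpha\in2^n$.
\begin{enumerate}
\item If $\alpha_{n-1}=1$, then $\sigma_{m,n}^{\m_\balpha(\Gamma)^{\otimes t}}=0$ for all $m\geq1$.
\item If $\alpha_{n-1}=0$ and $\Gamma$ is nonamenable, then $\sigma_{m,n}^{\m_\balpha(\Gamma)^{\otimes t}}\geq\frac12$ for all $m\geq m(\Gamma)$. The same bound holds in $\m_\balpha(\Gamma)\otimes Q$ for every tracial von Neumann algebra $Q$.
\end{enumerate}
\end{thm}

\begin{proof}
When $M=N\otimes Q$, the pair $(0,0)$ is $\epsilon$-adapted to $(N,Q)$ for every $\epsilon>0$. Apply Proposition \ref{induction} and let $\epsilon\to0$, noting that $\sigma_{m,n}$ is nonnegative. For the tensor powers in (2), take $Q=\m_\balpha(\Gamma)^{\otimes(t-1)}$.
\end{proof}

\begin{nrmk}
Call a formula universal (respectively, existential) if it is equivalent to a block of suprema (respectively, infima) followed by a quantifier-free formula. Suppose that $p$ is universal and $q$ is existential. By monotonicity of the connectives, $p_{\vec B}$ and $p^+$ are then universal, while $q_{\vec C}$ and $q^+$ are existential. The maximum in Definition \ref{levelone} is thus existential, and its quantifiers merge with $\inf_{U,\vec Y}$. Merging adjacent suprema as well, we see that $\sigma_{m,n}$ has a prenex form with $3$ blocks of quantifiers if $n=1$ and $2n+2$ blocks if $n\geq2$.
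\end{nrmk}

\begin{cor}
Let $\Gamma$ be any countable group, $\balpha\in2^\omega$, and $k\geq0$. The value of $\sigma_{16,k+1}$ in $\m_\balpha(\Gamma)$ is $0$ if $\alpha_k=1$ and is at least $\frac12$ if $\alpha_k=0$. In particular, McDuff's examples have pairwise distinct theories.
\end{cor}

\begin{proof}
The presentations show that $T_0$ and $T_1$ commute with direct limits. Hence $K_\balpha(\Gamma)=K_{\balpha|(k+1)}(\Delta)$, where $\Delta:=K_{(\alpha_{k+1},\alpha_{k+2},\ldots)}(\Gamma)$. This group contains $T_{\alpha_{k+1}}(\Gamma)$ and therefore $\mathbb F_8$. So it is nonamenable with $m(\Delta)\leq16$, and Theorem \ref{main} applies.
\end{proof}

\begin{nrmk}\label{original}
We explain why the sentences of \cite[Definition 4.3]{GHT} could not be kept. In the notation of that paper, the sentence $\theta_{m,2}$ intended to detect $\alpha_1$ is
\begin{multline*}
\inf_{\vec U_1}\max\Big(\varphi_{\good}(\vec U_1),\\
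\sup_A\inf_{\vec U_2}\max\big(\varphi_{\good}(\vec U_2),\varphi_\leq(A,\vec U_1;\vec U_2),\tilde\tau_m(\vec U_1,\vec U_2)\big)\Big).
\end{multline*}
Write $C(\vec u)$ for the commutant of a pair of unitaries $\vec u$, and put $\chi(x,\vec u):=100\sum_i\|[x,u_i]\|_2^2$. The pair is good if $d(x,C(\vec u))^2\leq\chi(x,\vec u)$ for all $x$. On good pairs, $\varphi_{\good}$ vanishes and $\varphi_\leq(\vec y;\vec u)=\sup_{z\in(C(\vec u))_1}\max_i\|[z,y_i]\|_2$. For good pairs with $C(\vec u_2)\subseteq C(\vec u_1)$, the number $\tilde\tau_m(\vec u_1,\vec u_2)$ is the value in $C(\vec u_2)'\cap C(\vec u_1)$ of
\[
\tau_m=\inf_{\vec V}\sup_{\vec X,\vec Y}\Big(\big(\inf_U\max_{i,j}\|[UX_iU^*,Y_j]\|_2\big)\dotminus2\max_i\sqrt{\chi(X_i,\vec V)}\Big).
\]
In this remark only, $U$, $\vec U_1$, $\vec U_2$, and $\vec V$ range over unitaries.

We claim that $\theta_{m,2}$ vanishes in every $N=L(T_\alpha(\Gamma))$. Take $\vec u_1:=(1,1)$, a good pair with commutant $N$. Given $a$, take $\vec u_2:=\vec w_k$. By Lemma \ref{basic}, this is a good pair with commutant $P_k$, and $\varphi_\leq(a,\vec u_1;\vec w_k)\to0$ as $k\to\infty$. The algebra $D:=P_k'\cap N$ contains $\vec w_k$, and for $x,y\in(D)_1$ we have
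\[
\|[x,y]\|_2\leq2d(x,P_k)\leq2\sqrt{\chi(x,\vec w_k)}.
\]
So the choices $\vec V=\vec w_k$ and $U=1$ give $\tau_m^D=0$, proving the claim. In particular, $\theta_{m,2}$ vanishes in $\m_\balpha(\Gamma)$ whatever $\alpha_1$ is. In our recursion, the opening quantifier $\sup_{\vec A}$ closes off this strategy by confining the $\inf$ player to $P_2\otimes Q$ at the later levels. The argument above does not affect the results of \cite{BCI}, of \cite{GH}, or of \cite[Section 3]{GHT}.
\end{nrmk}

\end{document}
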